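# The Bandwidth Theorem in Pseudorandom Graphs at the Counting Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a blow-up lemma for spanning graphs of maximum degree $\Delta$ in subgraphs of $(p,\nu)$-bijumbled graphs with $\nu\le cp^{\Delta+1}n$. This is the exponent of the Conlon–Fox–Zhao counting lemma for a single $K_{\Delta+1}$. The previous exponent was $\max(4,(3\Delta+1)/2)$, and Allen, Böttcher, Hàn, Kohayakawa and Person had suggested that $\Delta+O(1)$ should suffice.

We deduce the bandwidth theorem under the same condition, and show that the number of vertices which it must require to lie in no triangle has order exactly $p^{-3}\nu^2/n$. This answers the two questions on pseudorandom graphs left open by Allen, Böttcher, Ehrenmüller and Taraz. For $D$-degenerate graphs we obtain the exponent $2D+2$. For bipartite graphs with degrees at most $D$ on one side we obtain $D/2+2$, which is within $3/2$ of best possible.

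## 1 Introduction

Many results in extremal graph theory say that a large minimum degree forces a given spanning subgraph. One of the most general concerns graphs of small bandwidth. A graph has *bandwidth* at most $b$ if its vertices can be numbered consecutively so that the two ends of each edge differ by at most $b$.

**Theorem 1** (Bandwidth Theorem [10]). *Given $\gamma>0$, $\Delta$ and $k$, there is $\beta>0$ such that, for large $n$, every $n$-vertex graph with minimum degree at least $(1-\frac1k+\gamma)n$ contains every $k$-colourable $n$-vertex graph with maximum degree at most $\Delta$ and bandwidth at most $\beta n$.*

We study this theorem relative to a sparse pseudorandom graph. For vertex sets $X,Y$, write $e_\Gamma(X,Y)$ for the number of pairs $(x,y)\in X\times Y$ with $xy\in E(\Gamma)$. For $0<p<1$, the graph $\Gamma$ is *$(p,\nu)$-bijumbled* if
$$\big|e_\Gamma(X,Y)-p|X||Y|\big|\le\nu\sqrt{|X||Y|}\qquad\text{for all }X,Y\subseteq V(\Gamma).\tag{1}$$
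For example, $(n,d,\lambda)$-graphs are $(d/n,\lambda)$-bijumbled. Some authors require (1) only for disjoint sets. Averaging over a random bipartition shows that this implies (1) with $2\nu+1$ in place of $\nu$.

Results about such graphs assume $\nu\le cp^tn$, and the aim is to make the *exponent* $t$ small. A greedy argument finds $K_{\Delta+1}$ in $\Gamma$ at exponent $\Delta$, and Morris [17] proved that, given a mild minimum degree condition, the same exponent forces a $K_{\Delta+1}$-factor. Subgraphs of $\Gamma$ are harder to work with. Conlon, Fox and Zhao [12] proved counting and removal lemmas for $K_{\Delta+1}$ in such subgraphs at exponent $\Delta+1$; see [11] for a recent survey.

For spanning graphs of maximum degree $\Delta$ a much larger exponent has been needed. Allen, Böttcher, Hàn, Kohayakawa and Person [3] extended the blow-up lemma of Komlós, Sárközy and Szemerédi [16] to bijumbled graphs at exponent $\max(4,(3\Delta+1)/2)$. Their lemma led to the following theorem.

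**Theorem 2** (Allen, Böttcher, Ehrenmüller and Taraz [2]). *Given $\gamma>0$, $\Delta\ge2$ and $k$, there is $c>0$ with the following property. Let $\Gamma$ be an $n$-vertex $(p,\nu)$-bijumbled graph with $\nu\le cp^{\max(4,(3\Delta+1)/2)}n$. Then each spanning $G\subseteq\Gamma$ with $\delta(G)\ge(1-\frac1k+\gamma)pn$ contains every $k$-colourable $n$-vertex graph which has maximum degree at most $\Delta$, bandwidth at most $cn$, and at least $c^{-1}p^{-6}\nu^2/n$ vertices in no triangle.*

Some vertices in no triangle are necessary, as Huang, Lee and Sudakov [15] observed for random graphs. Two questions were left open in [2, Section 11.4]. The first, which goes back to [3], is whether exponent $\Delta+O(1)$ suffices for the blow-up lemma and for Theorem 2. The second is how many vertices in no triangle are really needed. Allen, Böttcher, Skokan and Stein [4] expected that $p^{-6}$ could be improved to $p^{-4}$, and noted that regularity inheritance lemmas can do no better.

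### Our results

Our first theorem answers both questions.

**Theorem 3.** *Given $\gamma>0$, $\Delta\ge2$ and $k\ge2$, there is $c>0$ with the following property. Let $\Gamma$ be an $n$-vertex $(p,\nu)$-bijumbled graph with*
$$\nu\le cp^{\Delta+1}n,$$
*and let $G$ be a spanning subgraph of $\Gamma$ with $\delta(G)\ge(1-\frac1k+\gamma)pn$. Then $G$ contains every $k$-colourable $n$-vertex graph $H$ which has maximum degree at most $\Delta$, bandwidth at most $cn$, and at least $c^{-1}p^{-3}\nu^2/n$ vertices in no triangle.*

The order $p^{-3}\nu^2/n$ is best possible (Proposition 22). When $\nu=O(\sqrt{pn})$ it is $O(p^{-2})$, as in random graphs. A special case is a relative Hajnal–Szemerédi theorem: for $k\ge3$ and $\nu\le cp^kn$, all but $O(1+p^{-3}\nu^2/n)$ vertices of $G$ can be covered by disjoint copies of $K_k$.

The exponent can also be made independent of the maximum degree. Recall that a graph is *$D$-degenerate* if it has a vertex order in which each vertex has at most $D$ earlier neighbours.

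**Theorem 4.** *Let $D\ge1$. For $D$-degenerate $H$, Theorem 3 holds with the condition on $\nu$ replaced by $\nu\le cp^{2D+2}n$, where $c$ may also depend on $D$.*

**Theorem 5.** *Given $\gamma>0$ and $\Delta,D\ge2$, there is $c>0$ with the following property. Let $\Gamma$ be an $n$-vertex $(p,\nu)$-bijumbled graph with $\nu\le cp^{D/2+2}n$. Then each spanning $G\subseteq\Gamma$ with $\delta(G)\ge(\frac12+\gamma)pn$ contains every $n$-vertex bipartite graph which has maximum degree at most $\Delta$, bandwidth at most $cn$, and degrees at most $D$ on one side.*

When $\Delta>(D-1)!$, the exponent in Theorem 5 cannot be less than $(D+1)/2$. We do not prove that the exponents in Theorems 3 and 4 are optimal; see Section 8.

All three theorems come from one blow-up lemma, Lemma 15. It allows image restrictions and needs no bandwidth assumption, and it establishes the blow-up lemma of [3] at exponent $\Delta+1$.

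### Organisation

Section 2 collects tools. In Section 3 we outline the argument and state three main lemmas, which are proved in Sections 4–6. We deduce Theorems 3–5 in Section 7. Section 8 gives a further consequence and discusses optimality.

## 2 Preliminaries

Throughout, $\Gamma$ is an $n$-vertex $(p,\nu)$-bijumbled graph and $G\subseteq\Gamma$. For real $s\ge2$, we call $\Gamma$ a *$(c,s)$-host* if $\nu\le cp^{s+1}n$ and $n\ge1/c$.

We write $N_G(v,A)=N_G(v)\cap A$ and $\deg_G(v,A)=|N_G(v,A)|$. For a function $f$ and a set $A$, we denote the sum of $f$ over $A$ by $f(A)$ and its average by $\bar f(A)$. The notation $x\ll y$ means that $x$ is positive and sufficiently small in terms of $y$.

**Proposition 6.** *(a) For any set $Y$ and $t>0$, at most $2\nu^2|Y|/t^2$ vertices $v$ satisfy $|\deg_\Gamma(v,Y)-p|Y||>t$.*

*(b) If $c\ll1/s$, then every $(c,s)$-host satisfies $p^{2s-2}n\ge n^{1/s}$.*

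*Proof.* For (a), apply (1) to $Y$ and the vertices of too large degree, and then to $Y$ and those of too small degree. Part (b) is clear for $p\ge1/2$. Otherwise, some vertex has degree at least $pn-\nu\ge pn/2$. Applying (1) to this vertex and its neighbourhood gives $\nu^2\ge pn/8$. Hence $p^{2s+1}n\ge1$, and $p^{2s-2}n\ge n^{3/(2s+1)}$. ∎

A pair $(X,Y)$ of disjoint nonempty sets is *$(\varepsilon,d)$-regular* if there is $d'\ge d$, called its *density*, such that
$$e_G(X',Y')=(d'\pm\varepsilon)p|X'||Y'|$$
for all $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\varepsilon|X|$ and $|Y'|\ge\varepsilon|Y|$. We always take $0<d\le1$. Subsets of $X$ and $Y$ of relative size at least $\alpha$ then form an $(\varepsilon/\alpha,d)$-regular pair. We refer to this as *slicing*.

**Proposition 7.** *Let $\varepsilon\ll\tau,d,1/M$. If $(X,Y)$ is $(\varepsilon,d)$-regular with density $d'$ and $f\colon Y\to[0,M]$, then all but at most $\tau|X|$ vertices $v\in X$ satisfy*
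$$f(N_G(v,Y))=d'p\big(f(Y)\pm\tau|Y|\big).$$

*Proof.* Given $A\subseteq Y$, apply regularity to $Y$ and to the larger of $A$ and $Y\setminus A$. This shows that all but $4\varepsilon|X|$ vertices of $X$ have $d'p|A|\pm2\varepsilon p|Y|$ neighbours in $A$. Use this for the level sets $\{f\ge iM/q\}$ with $0\le i\le q$, where $q=\lceil4M/\tau\rceil$. ∎

We use the following regularity inheritance lemmas.

**Lemma 8** ([4, Lemmas 3 and 4]). *Let $\varepsilon,1/K\ll\varepsilon',d$. Let $(Y,Z)$ be $(\varepsilon,d)$-regular and let $X\subseteq V(\Gamma)$.*

*(a) If $|X||Y|\ge Kp^{-3}\nu^2$ and $|Y||Z|\ge Kp^{-5}\nu^2$, then $(N_\Gamma(v,Y),Z)$ is $(\varepsilon',d)$-regular for all but at most $\varepsilon'|X|$ vertices $v\in X$.*

*(b) If $|X||Y|\ge Kp^{-4}\nu^2$ and $|X||Z|,|Y||Z|\ge Kp^{-6}\nu^2$, then $(N_\Gamma(v,Y),N_\Gamma(v,Z))$ is $(\varepsilon',d)$-regular for all but at most $\varepsilon'|X|$ vertices $v\in X$.*

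We have replaced a factor $\log_2(1/p)$ in the hypotheses of [4] by the larger $1/p$. The set $X$ is disjoint from $Y\cup Z$ in [4], which can be arranged by taking a new copy of $X$.

Next is a degree form of the sparse regularity lemma of Kohayakawa and Rödl.

**Lemma 9.** *Given $0<\varepsilon\le d/10$ and integers $q,t_0$, there are $t_1$ and $K$ such that the following holds. Let $A_1,\dots,A_q\subseteq V(G)$ be disjoint sets of size at least $K\nu/p$. For some $t\in[t_0,t_1]$, each $A_j$ contains $t$ disjoint parts of equal size, covering all but at most $\varepsilon|A_j|$ of its vertices, such that for every part $W$ and every $j$,*
$$e_G\big(W,A_j\setminus A_j(W)\big)\le2dp|W||A_j|.$$
*Here $A_j(W)$ is the union of the parts in $A_j$ that form an $(\varepsilon,d)$-regular pair with $W$.*

*Proof.* Note that $\nu\ge p$ by (1), so the sets are large. Cut each $A_j$ into $\lceil2\max(t_0,1/\varepsilon)\rceil$ almost equal pieces. Apply to these, with a much smaller regularity parameter, the regularity lemma for initial parts of unequal sizes from [2, Section 6]. Its density hypotheses follow from (1).

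Discard the parts that lie in many irregular pairs, and a few more vertices to equalise the sizes and numbers of parts. Now $A_j\setminus A_j(W)$ consists of regular partners of $W$ of density less than $d$, and at most $3\varepsilon|A_j|$ further vertices. By (1), at most $4\varepsilon p|W||A_j|$ edges from $W$ go to the latter. ∎

Finally, we need a standard martingale inequality.

**Lemma 10.** *Let $\xi_1,\dots,\xi_N\in[0,\beta]$ be random variables adapted to a filtration $(\mathcal F_i)$, and let $0<\sigma\le1$. With probability at least $1-e^{-\sigma^3/\beta}$, for all $t$ we have*
$$\sum_{i\le t}\xi_i\le(1+\sigma)\sum_{i\le t}\mathbb E[\xi_i\mid\mathcal F_{i-1}]+\sigma^2.$$

*Proof.* We have $e^{\sigma x}\le1+\sigma(1+\sigma)x$ on $[0,1]$. Hence $\exp\big(\frac\sigma\beta\sum_{i\le t}(\xi_i-(1+\sigma)\mathbb E[\xi_i\mid\mathcal F_{i-1}])\big)$ is a supermartingale. Apply the maximal inequality. ∎

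## 3 Proof overview and main lemmas

### 3.1 Proof overview

As in [3, 16], we embed most of $H$ by a random greedy algorithm and finish with a matching. Bijumbledness is needed to keep the candidate sets of adjacent vertices regular. The difficulty is to control the competition for unused vertices, and to complete the matching, without asking for any more of it.

We control competition by one number for each vertex $v$ of $G$, its *load*. This is the expected number of vertices sent to $v$ if each chooses a uniformly random candidate. Discarding a few candidates at every step keeps all loads essentially from increasing. Giving more weight to unused vertices that have often been on offer then keeps every candidate set from running out. This needs no information on how candidate sets of distant vertices intersect.

For the matching, we first embed the neighbourhoods of a sparse set $Y$ of vertices. This defines a bipartite graph between $Y$ and $V(G)$, of which we prove only that large sets are joined. After removing small exceptional sets from both sides, such a graph expands. Each exceptional vertex $v$ of $G$ is then given a *switch*: a vertex of $H$ whose neighbours are embedded into $N_G(v)$, and which can move to $v$ if $v$ stays unused. Moving an embedded vertex in this way is an idea from [9].

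The bandwidth theorem is deduced along the lines of [2], except at vertices whose neighbourhoods fail to inherit regularity. We show that, with $O(p^{-3}\nu^2/n)$ exceptions, these neighbourhoods still inherit the minimum degree condition. We can then regularise them afresh, as is done in [1], and find the cliques we need there.

### 3.2 Main lemmas

**Definition 11** (System, load). Let $F$ be a graph and $a\colon V(F)\to\mathbb Z_{\ge0}$. An *$(\varepsilon,d,\eta)$-system* for $(F,a)$ is a family of sets $C(x)\subseteq V(G)$ such that $|C(x)|\ge\eta p^{a(x)}n$ for each vertex $x$, and $(C(x),C(y))$ is $(\varepsilon,d)$-regular for each edge $xy$. The *load* of $P\subseteq V(F)$ is the function
$$L_P(v)=\sum_{x\in P}\frac{\mathbf 1[v\in C(x)]}{|C(x)|}.$$

**Definition 12** (Admissible order). Given an order on $V(F)$, let $\pi_x(u)$ be $a(u)$ plus the number of neighbours of $u$ that precede $x$. The order is *$s$-admissible* if the following hold.

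- (O1) Every vertex $x$ has $\pi_x(x)\le2s-2$.
- (O2) For every path $xyz$ with $x<y,z$, both $\pi_x(x)+\pi_x(y)$ and $\pi_x(y)+\pi_x(z)$ are at most $2s-3$.
- (O3) For every triangle with vertices $x<y<z$, both $\pi_x(x)+\pi_x(z)$ and $\pi_x(y)+\pi_x(z)$ are at most $2s-4$.

Our first lemma says that any system with load below $1$ can be embedded. It also describes the situation when we stop early.

**Lemma 13** (Embedding lemma). *Given $\Delta,s\ge2$ and $d,\mu,\delta\in(0,1]$, there is $\varepsilon>0$ such that for every $\eta>0$ there is $c>0$ for which the following holds in every $(c,s)$-host. Let $F$ have at most $n$ vertices and maximum degree at most $\Delta$. Suppose $(F,a)$ has an $(\varepsilon,d,\eta)$-system $C$ and an $s$-admissible order. Let $P$ be an initial segment and $P'\subseteq V(F)\setminus P$, with $L_P\le1-\mu$ and $L_{P'}\le1$.*

*Then there is a random process which succeeds with probability at least $1/2$. On success it returns an embedding $\phi$ of $F[P]$ into $G$ with $\phi(x)\in C(x)$, and sets $C^*(u)\subseteq C(u)$ for $u\notin P$, such that:*

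- *(E1) $C^*(u)\subseteq N_G(\phi(x))$ for each neighbour $x\in P$ of $u$, and $C^*(u)=C(u)$ if there is no such neighbour;*
- *(E2) $C^*$ is a $(\delta,d,(d/2)^\Delta\eta)$-system for $(F-P,a^*)$, where $a^*(u)=a(u)+\deg_F(u,P)$, and in it the load of $P'$ is at most $L_{P'}+\delta$.*

*The process also has the following property.*

- *(E3) Let $W\subseteq V(G)$, and let $Y\subseteq V(F)\setminus P$ consist of vertices $y$ with pairwise disjoint neighbourhoods and $|C(y)\cap W|\ge\delta|C(y)|$. The probability that the process succeeds and $C^*(y)\cap W=\emptyset$ for all $y\in Y$ is at most $\delta^{|Y|}$.*

The next definition lets us treat our three theorems together.

**Definition 14** (Type). Let $\Delta(H)\le\Delta$. The pair $(H,a)$ has *type $s$* in each of the following cases.

- (I) $s$ is an integer and $a(x)+\deg_H(x)\le s$ for all $x$. Every vertex is called *light*.
- (II) $s=2D+1$, the graph $H$ is $D$-degenerate, and $a\le D$. The vertices of degree at most $2D$ are called *light*.
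- (III) $H$ has a bipartition into *heavy* and *light* vertices. Heavy vertices have $a(x)\le1$, and light vertices have $a(x)+\deg_H(x)\le2s-2$.

We put $\ell=2$ in cases (I) and (III), and $\ell=D(\Delta+1)+2$ in case (II).

**Lemma 15** (Blow-up lemma). *Given $\Delta,s,\kappa\ge2$ and $\alpha,d>0$, there is $\varepsilon>0$ such that for every $\eta>0$ there is $c>0$ for which the following holds. Let $G$ be a subgraph of a $(c,s)$-host, and let $(H,a)$ have type $s$. Let $\{V_i\}_{i\in[r]}$ and $\{X_i\}_{i\in[r]}$ be partitions of $V(G)$ and $V(H)$, let $U_i\subseteq V_i$ and $\widetilde X_i\subseteq X_i$, and let $R'$ be a graph on $[r]$ with $\Delta(R')\le\kappa$. Suppose that $m\ge\eta n$ and that the following hold for all $i$.*

- *(BUL1) $m\le|U_i|\le|V_i|=|X_i|\le\kappa m$ and $|V_i\setminus U_i|\le\varepsilon m$.*
- *(BUL2) $I$ is an $(\varepsilon,d,\eta)$-system for $(H,a)$ with $I(x)\subseteq U_i$ for $x\in X_i$. Call $x\in X_i$ free if $I(x)=U_i$ and $a(x)=0$, and restricted otherwise. The set of restricted vertices has load at most $\varepsilon$.*
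- *(BUL3) $\widetilde X_i$ consists of at least $\alpha m$ light vertices. Every path of length at most $\ell$ starting in $\widetilde X_i$ consists of free vertices and projects to a walk in $R'$.*
- *(BUL4) For all $z\in\widetilde X_i$ and $v\in V_i$, the sets $N_G(v,I(x))$ with $x\in N_H(z)$ have size at least $\alpha pm$. When they replace the corresponding sets $I(x)$, every edge of $H$ still gives an $(\varepsilon,d)$-regular pair.*

*Then $H$ has an embedding $\phi$ into $G$ with $\phi(X_i)=V_i$ for all $i$, and $\phi(x)\in I(x)$ for all restricted $x$.*

Condition (BUL4) combines super-regularity with one- and two-sided inheritance. In case (I), conditions (BUL1)–(BUL4) follow by slicing from the hypotheses of [3, Lemma 1.25], after discarding the few buffer vertices near restricted vertices.

The last lemma is what takes us below the limit $p^{-4}\nu^2/n$ of regularity inheritance.

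**Lemma 16** (Degree inheritance lemma). *For each $\xi>0$ there are $c,K>0$ such that the following holds if $\nu\le cp^3n$, $G$ is spanning, and $Z\subseteq V(G)$. Call $y$ short for $x$ if*
$$\deg_G\big(y,N_\Gamma(x,Z)\big)<p\deg_G(y,Z)-\xi p^2n.$$
*Then at most $Kp^{-3}\nu^2/n$ vertices $x$ have more than $\xi pn$ neighbours in $\Gamma$ that are short for $x$.*

## 4 The embedding lemma

*Proof of Lemma 13.* Put $M=4/\mu$ and $\eta'=(d/2)^\Delta\eta$. Choose
$$\varepsilon=\varepsilon_0\ll\varepsilon_1\ll\dots\ll\varepsilon_{2\Delta}\ll\tau\ll\sigma\ll\delta,\mu,d,1/\Delta,\qquad c\ll\varepsilon,\eta,1/s.$$

**The process.** Identify $P$ with $\{1,\dots,|P|\}$, and embed $x$ in step $x$. Before this step, each unembedded $u$ has a candidate set $C_x(u)$, where $C_1=C$. Candidate sets may contain used vertices. We maintain two invariants.

- (P1) If $j$ neighbours of $u$ are embedded, then $|C_x(u)|\ge(dp/2)^j|C(u)|$.
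- (P2) If $yz$ is an edge with both ends unembedded, and $j$ embedded vertices are adjacent to $y$ or $z$, then $(C_x(y),C_x(z))$ is $(\varepsilon_j,d)$-regular.

By (P1), (O1) and Proposition 6(b),
$$|C_x(u)|\ge\eta'p^{\pi_x(u)}n\ge\eta'n^{1/s}.\tag{2}$$

Write $A_x=C_x(x)$ and $\lambda_x(v)=\sum_{x'<x}\mathbf 1[v\in A_{x'}]/|A_{x'}|$. Define the weight $w_x(v)$ to be $0$ if $v$ was used before step $x$, and otherwise
$$w_x(v)=\frac1{1-(1+\sigma)^2\lambda_x(v)}.$$
The process *fails*, and stops before step $x$, if $\lambda_{x+1}(v)>1-\mu/2$ for some $v$, or if $\bar w_x(A_x)<1-\sigma/4$. Otherwise $w_x$ and $w_{x+1}$ take values in $[0,M]$, and we proceed as follows.

Let $y$ be a later neighbour of $x$, and let $d_y$ be the density of $(A_x,C_x(y))$. Let $T_y$ be the set of $u\in C_x(y)$ with
$$w_x(N_G(u,A_x))>(1+\sigma)d_yp\,w_x(A_x).$$
Proposition 7 gives $|T_y|\le\tau|C_x(y)|$. If $x$ is mapped to $v$, the new candidate set of $y$ will be
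$$C^v(y)=N_G(v,C_x(y))\setminus T_y.$$
The candidate sets of non-neighbours of $x$ do not change.

Let $f\colon V(G)\to[0,M]$. Apply Proposition 7 to $f$ and to the constant function $1$, both set to zero on $T_y$. We find that all but at most $2\tau|A_x|$ vertices $v\in A_x$ satisfy
$$|C^v(y)|=(1\pm\sigma)d_yp|C_x(y)|\quad\text{and}\quad\bar f(C^v(y))\ge\bar f(C_x(y))-\sigma^2.\tag{3}$$
Call $v\in A_x$ *good* if (3) holds with $f=w_x$ for all later neighbours $y$, and mapping $x$ to $v$ preserves (P2). Good vertices also preserve (P1).

At most $4\Delta^2\tau|A_x|$ vertices are not good. To see this, consider one of the at most $\Delta^2$ edges $yz$ affected in (P2), where $y$ is a neighbour of $x$. We apply Lemma 8 to $A_x$, $C_x(y)$ and $C_x(z)$ with $\varepsilon'=d\varepsilon_{j+1}/4$. We use part (a) if $xz$ is not an edge, and otherwise part (b) with $y<z$. The size conditions follow from (2), (O2) and (O3), since
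$$p^{-5}\nu^2\le c^2p^{2s-3}n^2\quad\text{and}\quad p^{-6}\nu^2\le c^2p^{2s-4}n^2.$$
By (O2) and Proposition 6(a), all but $\tau|A_x|$ vertices $v$ also satisfy $\deg_\Gamma(v,C_x(y))\le2p|C_x(y)|$. Together with (3), this makes $C^v(y)$ a subset of $N_\Gamma(v,C_x(y))$ of relative size at least $d/4$. The same holds for $z$ if it is adjacent to $x$. Slicing now gives (P2), and adding up the exceptions gives the stated bound.

We choose $\phi(x)$ among the good vertices with probability proportional to $w_x$. Used vertices have weight zero, so $\phi$ is injective. The vertices that are not good have total weight at most $\sigma|A_x|/8$. Hence, conditional on the past,
$$\mathbb P[\phi(x)=v]\le\frac{(1+\sigma)w_x(v)}{\max(|A_x|,w_x(A_x))}.\tag{4}$$

**The loads.** By (4) and the definition of $T_y$, a given $v\in C_x(y)$ lies in $C_{x+1}(y)$ with conditional probability at most $(1+\sigma)^2d_yp$. So (3) gives
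$$\mathbb E\left[\frac{\mathbf 1[v\in C_{x+1}(y)]}{|C_{x+1}(y)|}\,\middle|\,\text{past}\right]\le\frac{(1+\sigma)^2}{1-\sigma}\cdot\frac{\mathbf 1[v\in C_x(y)]}{|C_x(y)|}.\tag{5}$$

Let $C^{(j)}(u)$ be the candidate set of $u$ after its $j$th update. Fix $Q\in\{P,P'\}$. For $0\le j\le i\le\Delta$, let $\Lambda_{i,j}(v)$ be the sum of $\mathbf 1[v\in C^{(j)}(u)]/|C^{(j)}(u)|$ over those $u\in Q$ that have exactly $i$ earlier neighbours in $P$, and for which $C^{(j)}(u)$ is defined before the process stops. By (2), one step contributes at most $\Delta/(\eta'n^{1/s})$ to this sum.

Lemma 10, (5) and a union bound show that, with probability at least $3/4$,
$$\Lambda_{i,j}(v)\le(1+5\sigma)\Lambda_{i,j-1}(v)+\sigma^2$$
for both choices of $Q$, all $v$, and all $1\le j\le i\le\Delta$. In that event
$$\sum_i\Lambda_{i,i}(v)\le(1+5\sigma)^\Delta\big(L_Q(v)+2\Delta^2\sigma^2\big)\le L_Q(v)+\min(\delta,\mu/2).$$
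For $Q=P$ this rules out the first kind of failure. For $Q=P'$ it is the load bound in (E2).

**The weights.** Fix $u\in P$ and $j$, and let $A=C^{(j)}(u)$. Consider a step $x$ performed after $A$ has been defined, and put $\tilde w(v)=1/(1-(1+\sigma)^2\lambda_{x+1}(v))$. Then $\bar w_{x+1}(A)-\bar w_x(A)=g_x-\xi_x$, where
$$g_x=\frac{(1+\sigma)^2}{|A||A_x|}\sum_{v\in A\cap A_x}w_x(v)\tilde w(v),\qquad\xi_x=\frac{\tilde w(\phi(x))\,\mathbf 1[\phi(x)\in A]}{|A|}.$$
By (4) we have $(1+\sigma)\mathbb E[\xi_x\mid\text{past}]\le g_x$, and by (2) we have $\xi_x\le M/(\eta'n^{1/s})$. Apply Lemma 10 for each $u$ and $j$. With probability at least $3/4$, the average weight of no such set ever falls more than $\sigma^2$ below its value when the set was created.

When $C_x(u)$ is updated, the average weight falls by at most $\sigma^2$ by (3). Here we use that $w_{x+1}=w_x$ on $C_x(u)$, which is disjoint from $A_x$. All weights are initially $1$, so the average weight of the current candidate set of $u$ is always at least $1-(2\Delta+1)\sigma^2\ge1-\sigma/4$. This rules out the second kind of failure.

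We say that the process succeeds if both events of probability at least $3/4$ occur. Then (E1) and (E2) hold.

**Property (E3).** Let $f=\mathbf 1_W$. If $C^*(y)\cap W=\emptyset$, then in some step which embeds a neighbour of $y$, the average of $f$ on the candidate set of $y$ falls by more than $\sigma^2$. By (3) and (4), in any given step this has conditional probability at most $4M\tau$. The steps belonging to distinct $y\in Y$ are distinct. Summing over the choices of one step for each $y$ gives the bound $(4\Delta M\tau)^{|Y|}\le\delta^{|Y|}$. ∎

## 5 The blow-up lemma

We first construct the orders we need. Let $(H,a)$ have type $s$. To *delete* a set of vertices from $(H,a)$ is to remove it from $H$ and increase each remaining $a(u)$ by the number of removed neighbours of $u$.

Each vertex $y$ has a *block* $B(y)$. In cases (I) and (III), this is the closed neighbourhood $N[y]$. In case (II), start with $N[y]$ and repeatedly add a vertex with more than $D$ neighbours in the current set, until there is none. If $t$ vertices are added, degeneracy gives $(D+1)t\le D(\Delta+1+t)$, so $t\le D(\Delta+1)$.

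The *boundary* of a block is the set of outside vertices adjacent to it. In all cases, $B(y)$ and its boundary lie within distance $\ell$ of $y$.

Call a set $Y$ *scattered* if its vertices have pairwise distance more than $2\ell+1$, if $a=0$ within distance $\ell$ of $Y$, and, in case (III), if all vertices of $Y$ are light.

**Proposition 17.** *Let $Y$ be scattered and $P=\bigcup_{y\in Y}(B(y)\setminus\{y\})$.*

*(a) Deleting $Y$, or deleting $Y\cup P$, leaves a pair of type $s$ in which light vertices remain light.*

*(b) The pair obtained by deleting $Y$ has an $s$-admissible order starting with $P$. If all vertices of $Y$ are light, then so does $(H,a)$.*

*(c) Suppose that all vertices of $Y$ are light and, in case (I), that none lies in a $K_{s+1}$. Let $a'$ equal $1$ on $N_H(Y)$ and $a$ elsewhere. Then $(H,a')$ has an $s$-admissible order.*

*Proof.* Part (a) is immediate from the definitions. For the rest we use three sufficient conditions for an order to be admissible.

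1. Every vertex has $a(u)+\deg(u)\le s$. Then in (O2) we have $\pi_x(x),\pi_x(z)\le s-1$ and $\pi_x(y)\le s-2$. In (O3) all three values are at most $s-2$.
2. Every vertex has $\pi_u(u)\le s-1$. The same bounds hold in (O2), and in (O3) we also have $\pi_x(z)\le s-3$.
3. Case (III) holds and the heavy vertices come first. Then in (O2) the vertices $x,z$ are heavy, so $\pi_x(x),\pi_x(z)\le1$ and $\pi_x(y)\le2s-4$. There are no triangles.

Each condition also implies (O1).

In case (III), $P$ consists of heavy vertices, and condition 3 gives (b) and (c).

In case (II), condition 2 gives (c) for any degeneracy order. For (b), put $P$ first and $Y$, if present, last, and order both $P$ and the remaining vertices by a degeneracy order. Then $\pi_u(u)\le D+1$ on $P$, and $\pi_u(u)\le2D$ elsewhere, so condition 2 applies.

In case (I), condition 1 gives (b). For (c), start the order with the sets $N[y]$ for $y\in Y$, one after another. List $N[y]$ as $x_1,\dots,x_q,y$, where, if $q=s$, the vertices $x_{s-1}$ and $x_s$ are non-adjacent. This is possible because $y$ lies in no $K_{s+1}$.

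Each $y\in Y$ follows all its neighbours, so the requirements not involving $Y$ follow from condition 1 applied to $(H-Y,a')$. Also $\pi_y(y)\le s$. A path or triangle in (O2) or (O3) that contains $y$ has vertex set $\{x_i,x_j,y\}$ with $i<j$. Here
$$\pi_{x_i}(y)=i-1\quad\text{and}\quad\pi_{x_i}(x_i),\pi_{x_i}(x_j)\le i.$$
We have $i\le s-1$, and $i\le s-2$ if $x_ix_j$ is an edge. Both (O2) and (O3) follow. ∎

*Proof of Lemma 15.* Choose
$$\varepsilon\ll\delta'\ll\delta\ll\mu\ll\alpha,d,1/\Delta,1/\kappa,1/s,\qquad c\ll\varepsilon,\eta.$$
Put $q=\lceil\mu m\rceil$, $h=\lceil\delta m\rceil$ and $\lambda=\mu/(4\kappa)$. Note that $r\le1/\eta$.

**Preparation.** Haxell's theorem [14] says that, in a graph of maximum degree at most $\Delta_0$, disjoint sets of size $2\Delta_0$ have an independent transversal. Apply it to the $(2\ell+1)$th power of $H$, using $5q$ disjoint sets inside each $\widetilde X_i$. We obtain disjoint $Y_i,Z_i\subseteq\widetilde X_i$ with $|Y_i|=4q$ and $|Z_i|=q$, such that the union of all these sets is scattered. Let $Y=\bigcup Y_i$, and let $P$ be as in Proposition 17.

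Partition each $U_i$ uniformly at random into sets $S_i,Q_i,M_i,T_i$ with
$$|S_i|=|P\cap X_i|+q\quad\text{and}\quad|Q_i|=|M_i|=q.$$
By (BUL1),
$$|T_i|\ge|X_i\setminus(P\cup Y)|+q/2.\tag{6}$$
Each part has at least $2\lambda|U_i|$ vertices. By Proposition 6(b) and the hypergeometric tail bound, we can fix the partitions so that every set $I(x)$, and every neighbourhood in (BUL4), has at least a $\lambda$-fraction of its vertices in each of the four parts of its cluster.

**First stage: the blocks.** For $x\in X_i$, let $C(x)=S_i$ if $x\in P$, let $C(x)=U_i$ if $x\in Y$, and let $C(x)=I(x)\cap T_i$ otherwise. This is an $(\varepsilon/\lambda,d,\lambda\eta)$-system. Let $P'$ be the set of free vertices outside $P\cup Y$. By the choice of $|S_i|$ and (6), both $P$ and $P'$ have load at most $1-2\lambda$.

Apply Lemma 13 with parameter $\delta'$ and the order from Proposition 17(b). We obtain $\phi$ and $C^*$. Let $\mathcal B_i$ be the bipartite graph on $Y_i\cup V_i$ in which $y$ is joined to $C^*(y)$.

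An $h$-element subset of $V_i$ has at least $h/2\ge\delta'|U_i|$ vertices in $U_i$. Since $r4^{\kappa m}(\delta')^h<1/2$, property (E3) lets us fix a successful outcome such that
$$\text{in each }\mathcal B_i\text{, any }h\text{ vertices of }Y_i\text{ and any }h\text{ vertices of }V_i\text{ span an edge.}\tag{7}$$

We now use the familiar device of removing a maximal non-expanding set.

**Claim 18.** *There are $Y_i^0\subseteq Y_i$ and $V_i^0\subseteq V_i$, each of size less than $h$, such that in $\mathcal B_i$:*

- *every $A\subseteq Y_i\setminus Y_i^0$ with $|A|\le h$ has at least $|A|$ neighbours in $M_i\setminus V_i^0$;*
- *every $W\subseteq V_i\setminus V_i^0$ with $|W|\le h$ has at least $|W|$ neighbours in $Y_i\setminus Y_i^0$.*

*Proof.* Take a maximal pair of sets, each of size at most $2h$, with
$$|(N(Y_i^0)\cap M_i)\setminus V_i^0|\le|Y_i^0|\quad\text{and}\quad|N(V_i^0)\setminus Y_i^0|\le|V_i^0|.$$
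Then $Y_i^0$ has at most $4h$ neighbours in $M_i$, and $V_i^0$ has at most $4h$ neighbours in $Y_i$. As $q\ge5h$, (7) shows that both sets have size less than $h$. A set $A$ or $W$ violating the claim could therefore be added to the pair, contradicting maximality. □

Let $Y^0=\bigcup Y_i^0$, $V^0=\bigcup V_i^0$ and $Y^*=Y\setminus Y^0$. We keep $\phi$ only on the blocks of vertices in $Y^*$.

Assign distinct vertices $z_v\in Z_i$ to the vertices $v\in V_i^0$. If we are in case (I) and $z_v$ lies in a $K_{s+1}$, then this clique is a component of $H$, and we set it aside. Otherwise we call $z_v$ a *switch*.

**Second stage: the main part.** Let $F$ be obtained by deleting the blocks of $Y^*$ and the cliques set aside, and set $a=1$ on the neighbours of switches. By Proposition 17(a) and (c), there is an admissible order.

Let $B$ be the set of vertices with more than $2ph$ neighbours in $\Gamma$ in some $V_i^0$. By Proposition 6(a), $|B|\le2r\nu^2/(p^2h)\le\varepsilon pm$. We give $x\in V(F)\cap X_j$ the following set:

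- $T_j\setminus V_j^0$, if $x$ is a switch;
- $N_G(v,T_j)\setminus B$, if $x$ is adjacent to the switch $z_v$;
- $T_j$, if $x$ is within distance $\ell$ of $Y^0$;
- $C^*(x)$ otherwise.

No vertex of the first three kinds is adjacent to the boundary of a block of $Y^*$. So by (E1), (E2), (BUL4) and slicing, this is a $(\delta',d,\eta')$-system with $\eta'=(d/2)^\Delta\lambda\alpha\eta/2$.

We bound the load at a vertex of $T_j$. Implied constants depend only on $\Delta,s,\kappa,\alpha$.

- Free vertices of the last kind contribute at most $1-2\lambda+\delta'$, by (E2).
- Restricted vertices contribute at most $\varepsilon/\lambda$.
- By (BUL3), $X_j$ contains $O(h)$ vertices of the first and third kinds. They contribute $O(\delta/\lambda)$.
- By (BUL3) and the definition of $B$, the vertex lies in at most $2\kappa\Delta ph$ sets of the second kind. Each has size at least $\lambda\alpha pm/2$, so these contribute $O(\delta/\lambda)$.

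The total is at most $1-\lambda$. Thus Lemma 13 embeds all of $F$ into $\bigcup T_j$, compatibly with the blocks we kept.

**Third stage: the cliques.** We embed the cliques set aside one at a time. Call a vertex of $G$ *urgent* if, for some $j$, it has more than $\sqrt\delta\,pm$ used $\Gamma$-neighbours in $Q_j$. Whenever possible, we next take a clique whose vertex $z_v$ has $v$ urgent.

Let $v\in V_i$. If $v$ is unused, we map $z_v$ to $v$. Otherwise we map it to any unused vertex of $Q_i$ that is not urgent. We map the other $s$ vertices of the clique to unused $G$-neighbours of this image, in the appropriate sets $Q_j$.

This is always possible. Each clique uses at most one vertex from each cluster, so at most $(\kappa+1)h$ vertices of $Q_j$ are ever used. By Proposition 6(a), the number of urgent vertices is therefore always at most
$$\frac{8r\nu^2n}{\delta p^2m^2}\le\sqrt\delta\,pm.$$
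In particular, $Q_i$ contains an unused vertex that is not urgent. By the priority rule, the image of $z_v$ has at most $3\sqrt\delta\,pm$ used neighbours in each $Q_j$ when it is chosen. By (BUL4) and slicing, its unused neighbourhoods form a $(\delta',d,\eta')$-system for $K_s$ with $a=1$. The load is less than $1/2$, so Lemma 13 completes the clique.

**Fourth stage: switching and matching.** For each switch $z_v$ such that $v$ is still unused, move $z_v$ to $v$. Its neighbours are embedded in $N_G(v)$, so we still have an embedding. The vertex released is not in $V^0$. Hence all of $V^0$ is now used.

Only $Y^*$ remains to be embedded. Let $V_i^*$ be the set of unused vertices of $V_i$. Then
$$|V_i^*|=|Y_i\setminus Y_i^0|\quad\text{and}\quad M_i\setminus V_i^0\subseteq V_i^*\subseteq V_i\setminus V_i^0.$$
Suppose $\mathcal B_i$ has no perfect matching between $Y_i\setminus Y_i^0$ and $V_i^*$. By Hall's theorem there are $A\subseteq Y_i\setminus Y_i^0$ and $W\subseteq V_i^*$, with no edge between them, such that $|A|+|W|>|V_i^*|$. By (7), one of these sets has size less than $h$, and this contradicts Claim 18. So the matchings exist, and by (E1) they complete the embedding. ∎

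## 6 The degree inheritance lemma

The proof combines the Cauchy–Schwarz argument behind the densification method of [12] with Grothendieck's inequality. The latter was used in [6] to pass from discrepancy to spectral information, and here it saves a logarithmic factor. It states that if $|\sum m_{xz}s_xt_z|\le\Theta$ for all $s_x,t_z\in[-1,1]$, then $|\sum m_{xz}\langle u_x,v_z\rangle|\le2\Theta$ for all vectors $u_x,v_z$ of norm at most $1$ in a real Hilbert space.

*Proof of Lemma 16.* Choose $c\ll\delta\ll\xi$. Let $X$ be the set of vertices of $\Gamma$-degree at most $2pn$ that have more than $\xi pn$ short neighbours. At most $2p^{-2}\nu^2/n$ vertices have larger degree. So it suffices to derive a contradiction from
$$|X|\ge\delta^{-4}p^{-3}\nu^2/n.$$
Below, $x,x'$ are uniform in $X$, and $y,z$ are uniform in $V(\Gamma)$. Norms are taken with respect to the uniform probability measure, and $\omega=\mathbf 1_\Gamma/p$.

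Let $B$ be the set of vertices with more than $2p|X|$ neighbours in $X$. By Proposition 6(a), $|B|\le2\delta^4pn$. For $x\in X$, let $A_x$ be the set of short neighbours of $x$ outside $B$, and put $f_x=\mathbf 1_{A_x}/p$. Then $\xi pn/2\le|A_x|\le2pn$, and $\mathbb E_xf_x\le2$ pointwise. Define
$$\Phi(y,z)=\mathbb E_xf_x(y)(\omega(x,z)-1).$$
By the definition of shortness,
$$\mathbb E_{y,z}\,p^{-1}\mathbf 1_G(y,z)\mathbf 1_Z(z)\Phi(y,z)\le-\xi^2/2.$$
Therefore
$$\mathbb E_{y,z}\,\omega(y,z)|\Phi(y,z)|\ge\xi^2/2.\tag{8}$$

For $s_x,t_z\in[-1,1]$, condition (1) gives
$$|\mathbb E_{x,z}(\omega(x,z)-1)s_xt_z|\le\frac{4\nu}{p\sqrt{|X|n}}\le4\delta^2\sqrt p.$$
Since $\|f_x\|_2\le\sqrt{2/p}$, Grothendieck's inequality gives $\mathbb E_z\|\Phi(\cdot,z)\|_2\le12\delta^2$. Let $Z'$ be the set of $z\notin B$ with $\|\Phi(\cdot,z)\|_2\le\delta$, and let $Z''$ be its complement. Then $|Z''|\le13\delta n$.

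To bound the contribution of $Z''$ to (8), use $|\Phi(y,z)|\le2+\mathbb E_xf_x(y)\omega(x,z)$. By (1), the contribution is at most
$$\frac{2e_\Gamma(V(\Gamma),Z'')}{pn^2}+\mathbb E_x\frac{e_\Gamma(A_x,N_\Gamma(x,Z''))}{p^3n^2}\le O(\delta)+\frac{2\,\mathbb E_x\deg_\Gamma(x,Z'')}{pn}+\frac{2\nu}{p^2n}=O(\delta).$$

For $Z'$, expand
$$\Phi(y,z)^2\mathbf 1_{Z'}(z)=\mathbb E_{x,x'}f_x(y)f_{x'}(y)\,(\omega(x,z)-1)(\omega(x',z)-1)\mathbf 1_{Z'}(z).$$
For fixed $x,x'$, this is a signed sum of four products $f(y)g(z)$. Each of $f$ and $g$ is an indicator function multiplied by a constant at most $p^{-2}$. By (1),
$$\big|\mathbb E_{y,z}(\omega(y,z)-1)f(y)g(z)\big|\le\frac{\nu}{p^3n}\sqrt{\mathbb Ef\cdot\mathbb Eg}\le c\sqrt{\mathbb Ef\cdot\mathbb Eg}.$$
Both $f$ and $g$ vanish on $B$, so each of $\mathbb Ef$ and $\mathbb Eg$ has average at most $4$ over $x,x'$. It follows that $\mathbb E\,\omega\Phi^2\mathbf 1_{Z'}\le\delta^2+16c$. As $\mathbb E\omega\le2$, the Cauchy–Schwarz inequality shows that $Z'$ also contributes $O(\delta)$ to (8). This is a contradiction. ∎

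## 7 The Bandwidth Theorem in bijumbled graphs

We deduce our three theorems from the following statement.

**Theorem 19.** *Given $\gamma>0$ and $\Delta,k,s\ge2$, there is $c>0$ with the following property. Let $G$ be a spanning subgraph of a $(c,s)$-host with $\delta(G)\ge(1-\frac1k+\gamma)pn$. Let $H$ be a $k$-colourable $n$-vertex graph with $\Delta(H)\le\Delta$ and bandwidth at most $cn$. Suppose that $(H,0)$ has type $s$, with at least $n/(2s)$ light vertices. Suppose also that $H$ has a set $N$ of at least $c^{-1}p^{-3}\nu^2/n$ vertices in no triangle, all of them light in case (III). Then $H\subseteq G$.*

*Proof of Theorems 3–5.* If $cn<1$ then $H$ has no edges, so assume $n\ge1/c$. Theorem 3 is case (I) with $s=\Delta$. Theorem 4 is case (II), where the degree sum is at most $2Dn$, so at least $n/(2D+1)$ vertices are light.

Theorem 5 is case (III) with $s=D/2+1$. After declaring isolated vertices light, we have at least $n/(D+1)$ light vertices. They can serve as $N$, because $c^{-1}p^{-3}\nu^2/n\le cn$. ∎

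*Proof of Theorem 19.* Choose constants
$$c\ll1/K\ll\xi\ll1/r_1\ll1/r_0\ll\varepsilon\ll\varepsilon_1\ll\zeta\ll\varepsilon_2\ll\varepsilon_3\ll d\ll\gamma,1/k,1/\Delta,1/s.$$
Implied constants depend only on $\gamma,k,\Delta,s$. Put $\rho=\ell+1+k^2$, and fix a proper colouring $\chi\colon V(H)\to[k]$.

**The partition of $G$.** Apply Lemma 9 to the single set $V(G)$, and discard fewer than $k$ parts. We obtain $kr$ clusters $U_b$ of a common size $m$, where $r_0\le r\le r_1$, and a remainder $U_0$ of size at most $2\varepsilon n$.

Let $R$ be the graph of $(\varepsilon,d)$-regular pairs. Put $d_{bb'}=e_G(U_b,U_{b'})/(pm^2)$ for $bb'\in E(R)$, and $d_{bb'}=0$ otherwise. Lemma 9 and (1) give
$$\sum_{b'}d_{bb'}\ge\Big(1-\frac1k+\frac\gamma2\Big)kr\quad\text{and}\quad d_{bb'}\le1+\varepsilon.\tag{9}$$
Thus $\delta(R)\ge(1-\frac1k+\frac\gamma4)kr$. By Theorem 1, we can label $V(R)$ by $[r]\times[k]$ so that $(i,j)$ and $(i',j')$ are adjacent whenever $|i-i'|\le1$ and $j\ne j'$. We call the clique $\{i\}\times[k]$ a *row*.

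Put $d_{vb}=\deg_G(v,U_b)/(pm)$. A vertex $v$ *fits* $(i,j)$ if $d_{v,(i,j')}\ge d/2$ for all $j'\ne j$. Write $b\to(i,j)$ if $b$ is adjacent in $R$ to all $(i,j')$ with $j'\ne j$. By regularity, if $b\to b'$ then all but at most $k\varepsilon m$ vertices of $U_b$ fit $b'$.

This digraph is strongly connected. Indeed, $(i,j)\to(i\pm1,j)$ whenever that row exists, and, as $\delta(R)>(k-1)r$, every $b$ is adjacent to an entire row.

**Exceptional vertices.** Let $E_2$ be the set of vertices $v$ for which $(N_\Gamma(v,U_b),N_\Gamma(v,U_{b'}))$ fails to be $(\varepsilon_1,d)$-regular for some $bb'\in E(R)$. Applying Lemma 8(b) to the set of vertices failing for each pair gives
$$|E_2|\le Kp^{-6}\nu^2/n\le Kc^2n.$$
Let $J$ contain $U_0$, $E_2$, and the vertices that do not fit their own cluster. Enlarge $J$ so that $|J\cap U_b|=\lceil2k\varepsilon m\rceil$ for all $b$.

Let $E_1$ be the set of vertices $v$ which violate one of the following.

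- (T1) $\deg_\Gamma(v,A)=p|A|\pm\xi pn$ whenever $A$ is $U_0$, $E_2$, some $U_b$, or some $J\cap U_b$.
- (T2) $(N_\Gamma(v,U_b),U_{b'})$ is $(\varepsilon_1,d)$-regular whenever $bb'\in E(R)$.
- (T3) Whenever $bb'\in E(R)$, all but at most $\varepsilon_1pm$ vertices $y\in N_\Gamma(v,U_b)$ satisfy $\deg_G(y,N_\Gamma(v,U_{b'}))\ge(d_{bb'}-\varepsilon_1)p^2m$.

We claim that
$$|E_1|\le Kp^{-3}\nu^2/n\le Kc^2p^{2s-1}n.\tag{10}$$
For (T1) we use Proposition 6(a), and for (T2) we use Lemma 8(a). For (T3), at most $\varepsilon m$ vertices $y\in U_b$ have $\deg_G(y,U_{b'})<(d_{bb'}-2\varepsilon)pm$. By Proposition 6(a), only $O(rp^{-2}\nu^2/(\varepsilon n))$ vertices $v$ have more than $2\varepsilon pm$ neighbours among these. Lemma 16 with $Z=U_{b'}$ deals with the other $y$. This proves (10).

Put $U_b^*=U_b\setminus(J\cup E_1)$. By (T1) and (10), every $v\notin E_1$ satisfies
$$\sum_bd_{vb}\ge\Big(1-\frac1k+\frac\gamma2\Big)kr,\qquad d_{vb}\le1+\varepsilon,\qquad\deg_G(v,U_b^*)\ge(d_{vb}-4k\varepsilon)pm.\tag{11}$$
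Call row $i$ *rich* for $v$ if $d_{v,(i,j)}\ge4d$ for all $j$. By (11), at least $\gamma r/2$ rows are rich for each $v\notin E_1$.

Assign the vertices of $J\setminus(E_1\cup E_2)$ one at a time to the least loaded rich row. Each row receives $O(\varepsilon m)$ vertices, which we share evenly among its clusters. Let $V_b$ consist of $U_b^*$ and the vertices assigned to $b$. The sets $V_b$ partition $V(G)\setminus(E_1\cup E_2)$. Every vertex of $V_b$ fits $b$, and sizes within a row differ by at most $1+|E_1|$.

**The partition of $H$.** A *walk* of ordered $k$-cliques in $R$ is a sequence $(Q^t)$ in which consecutive terms differ in at most one position. If $t(x)$ changes by at most $1$ along edges of $H$, then
$$x\mapsto Q^{t(x)}_{\chi(x)}\tag{12}$$
is a homomorphism to $R$. Indeed, two consecutive cliques agree in at least one of any two positions.

**Claim 20.** *Any two ordered $k$-cliques $Q,Q'$ of $R$ are joined by a walk of $k^2$ steps.*

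*Proof.* Any $k$ vertices of $R$ have a common neighbour. Suppose $Q$ and $Q'$ agree in their first $j-1$ positions. For each $i>j$ in turn, replace $Q_i$ by a common neighbour of $Q'_j$ and the other $k-1$ current entries. Then replace $Q_j$ by $Q'_j$. Do this for $j=1,\dots,k$, and repeat the last term if necessary. □

The following is a variant of the lemma for $H$ in [2]. Cut the bandwidth order into consecutive segments of $\lceil cn\rceil$ vertices, the last possibly shorter, and let $t(x)$ be the index of the segment containing $x$. Given an integer $o$, group the segments into *runs* which start at the indices in $o+K\mathbb Z$.

Let $S$ be the set of $x$ such that $t(x)$ is within $k^2+\rho$ of $o+K\mathbb Z$. Then $|S|\le\xi n$. By averaging over $o$, we may assume that $|N\setminus S|\ge|N|/2$.

Independently for each run, choose row $i$ with probability proportional to $\sum_j|V_{(i,j)}|$, and order it uniformly at random. Let $Q^t$ be this ordered clique throughout the run, except on its first $k^2$ indices. On those we walk to it from the previous clique, using Claim 20. Let $f$ be the homomorphism (12).

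Each run has at most $2Kcn$ vertices. By Chebyshev's inequality, we can therefore fix the choices so that, for all $b$, the set $f^{-1}(b)$ has $|V_b|\pm3\xi n$ vertices, of which at least $m/(4s)$ are light. If $x\notin S$, then $f$ maps the ball of radius $\rho$ around $x$ into one ordered row according to $\chi$.

Choose greedily vertices $z_v\notin S$ for $v\in E_1\cup E_2$, at pairwise distance more than $2\rho+1$. We take $z_v\in N$ for $v\in E_1$, which is possible by (10). We take $z_v$ light for all other $v$. These vertices form a scattered set.

For any ordered $k$-clique $Q$, we can *redirect* $z_v$ to $Q$ as follows. Take a walk $Q=Q^0,\dots,Q^{k^2}$ ending at the ordered row used near $z_v$. On the ball of radius $\rho$ around $z_v$, redefine $f$ by (12), with $t(x)=\max(0,\operatorname{dist}(x,z_v)-\ell-1)$. Then $f$ is still a homomorphism, and it maps the ball of radius $\ell+1$ into $Q$.

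**Pre-embedding at $E_1$.** For each $v\in E_1$ in turn, we embed the block $B(z_v)$, sending $z_v$ to $v$. This uses $O(|E_1|)$ vertices altogether. By (10), this number is negligible compared with $p^{2s-2}n$. We follow the idea of the common neighbourhood lemma of [2].

By the pigeonhole principle, there are a row $i$ and a set $W$ of $\lceil\varepsilon pm\rceil$ unused vertices in $N_G(v)\setminus E_1$, for all of which row $i$ is rich. Let $A_j$ be the set of unused vertices in $U^*_{(i,j)}\setminus W$. By (11), each vertex of $W$ has at least $3dpm$ neighbours in each $A_j$.

Apply Lemma 9 to $W,A_1,\dots,A_k$ with parameter $\varepsilon_2$. Take any part $W'\subseteq W$. For every $j$, the set $A_j(W')$ is nonempty, so we can choose a part $A'_j\subseteq A_j$ such that $(W',A'_j)$ is $(\varepsilon_2,d)$-regular. All parts have relative size at least $2k\zeta$.

Redirect $z_v$ to row $i$ in its natural order. We give a vertex $x$ of $H-z_v$ the following set:

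- $W'$, with $a(x)=1$, if $x$ is adjacent to $z_v$;
- $A'_{\chi(x)}$, if $x$ is any other vertex of $B(z_v)$ or its boundary;
- $U_{f(x)}$ otherwise.

The neighbours of $z_v$ form an independent set. Hence, by slicing, this is an $(\varepsilon_2,d,\sqrt\xi)$-system. Apply Lemma 13 with $P=B(z_v)\setminus\{z_v\}$, $P'=\emptyset$ and $\delta=\varepsilon_3$, using Proposition 17(b). The load of $P$ is less than $1/2$, since $P$ has bounded size.

This embeds the block and gives sets $C^*(u)\subseteq U^*_{f(u)}$ for its boundary vertices. Summed over all $v\in E_1$, these sets have load $O(|E_1|/(\xi p^{2s-2}n))\le\xi$.

**Pre-embedding at $E_2$.** Let $v\in E_2\setminus E_1$ be a vertex that has not been used.

**Claim 21.** *There are a clique $b_1,\dots,b_k$ in $R$ and sets $W_j\subseteq N_G(v,U^*_{b_j})$ for $j<k$, each of size at least $\zeta pm$, such that all pairs $(W_i,W_j)$ with $i\ne j$ are $(\varepsilon_2,d)$-regular.*

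*Proof.* By (9), (11) and averaging, we can choose $b_1,\dots,b_{k-1}$ successively so that
$$d_{vb_j}+\sum_{i<j}d_{b_ib_j}\ge j(1-1/k)\ge j-1+1/k.\tag{13}$$
Each term on the left is then at least $1/k-k\varepsilon$. So these vertices form a clique, which we extend by a common neighbour $b_k$.

For $j<k$, let $N_j=N_\Gamma(v,U_{b_j})$, so that $|N_j|\le(1+\varepsilon)pm$. Let $A_j$ consist of the vertices of $N_G(v,U^*_{b_j})$ that satisfy the degree bound in (T3) towards every other $b_i$. Then $|A_j|\ge(d_{vb_j}-d)pm\ge pm/(2k)$.

Apply Lemma 9 to $A_1,\dots,A_{k-1}$ with parameter $\varepsilon_2$. The parts have size at least $\zeta pm$. Suppose we have chosen parts $W_i\subseteq A_i$ for all $i<j$, and put $D_i=A_j\setminus A_j(W_i)$. By (T3), Lemma 9 and (1),
$$(d_{b_ib_j}-\varepsilon_1)p^2m|W_i|\le e_G(W_i,N_j)\le2dp|W_i||A_j|+p|W_i|(|N_j|-|D_i|)+\nu\sqrt{|W_i||N_j|}.$$
Hence $|D_i|\le(1-d_{b_ib_j}+3d)pm$. By (13),
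$$\sum_{i<j}|D_i|\le(d_{vb_j}-1/k+3kd)pm<|A_j|.$$
So some vertex of $A_j$ lies in every $A_j(W_i)$ with $i<j$, and we let $W_j$ be its part. For $j=1$ we take any part. □

We map $z_v$ to $v$, and redirect it to an ordering of this clique with $b_k$ in position $\chi(z_v)$. We restrict each neighbour $x$ of $z_v$ with $f(x)=b_j$ to $W_j$. By (T2) and slicing, $(W_j,U_{b_i})$ is $(\varepsilon_2,d)$-regular for all $i\ne j$.

A vertex $w\notin E_1$ has at most $2\xi pn$ neighbours in $E_2$, by (T1). So these restrictions, summed over all $v$, have load at most $2\Delta\xi n/(\zeta m)\le\varepsilon$.

**Balancing.** Delete all pre-embedded vertices from $(H,0)$. By Proposition 17(a), the resulting pair $(H',a)$ has type $s$. Remove their images from $G$, from the sets $V_b$ and $U_b^*$, and from all restriction sets. By (10), each restriction set keeps at least half of its vertices. Put $X_b=f^{-1}(b)\cap V(H')$. Then
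$$\sum_b|X_b|=\sum_b|V_b|\quad\text{and}\quad|X_b|=|V_b|\pm5\xi n.$$

The digraph $\to$ is strongly connected. We can therefore make $|V_b|=|X_b|$ for all $b$ by moving at most $5kr\xi n$ vertices along each arc.

To select these vertices, mark each vertex of $\bigcup U_b^*$ independently with probability $1/4$. By Chernoff's inequality and Proposition 6(b), there is an outcome with the following two properties.

- For each arc $b\to b'$, at least $m/8$ marked vertices of $U_b^*$ fit $b'$.
- At most half of the vertices are marked in each restriction set, and in each set $N_G(v,U_b^*)$ with $v\notin E_1$ and $d_{vb}\ge d/2$.

Along each arc $b\to b'$ we move marked vertices of $U_b^*$ that fit $b'$, using no vertex twice. Let $U'_b$ be the set of vertices of $U_b^*$ that were not moved.

Now $|V_b|=|X_b|$, and both $U_b\setminus U'_b$ and $V_b\setminus U'_b$ have size at most $\varepsilon_1m$. Every $v\in V_b$ lies outside $E_1\cup E_2$ and fits $b$. By (11), it has at least $dpm/8$ neighbours in $U'_{b'}$ for every other $b'$ in the row of $b$.

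**Completing the embedding.** We apply Lemma 15 to $(H',a)$ with the sets $U'_b\subseteq V_b$, with $R'$ the union of the rows, and with parameters $\kappa=4k$, $\alpha=d/8$, $\eta=\xi$, and $m/2$ in place of $m$. Let $I(x)$ be the intersection of $U'_{f(x)}$ with the restriction set of $x$, if $x$ has one. Otherwise let $I(x)=U'_{f(x)}$.

We have just checked (BUL1). The restriction sets have kept at least a quarter of their vertices, and $f$ is a homomorphism. By slicing, $I$ is a $(4\varepsilon_3,d,\xi)$-system, and the restricted vertices have load at most $4(\xi+\varepsilon)$. This gives (BUL2).

Let $\widetilde X_b$ consist of the light vertices of $X_b\setminus S$ at distance more than $\rho+\ell$ in $H$ from every $z_v$. There are at least $m/(8s)$ of them. Paths of length at most $\ell$ from these vertices contain no restricted vertex, and are mapped into one row. This gives (BUL3).

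Finally, (BUL4) follows by slicing from the degree bound above, (T1), (T2) and the definition of $E_2$.

Lemma 15 now embeds $H'$ into the unused vertices of $G$, respecting all restrictions. Together with the pre-embedding, this is an embedding of $H$ into $G$. ∎

## 8 Concluding remarks

### 8.1 General spanning subgraphs

In $\Gamma$ itself, Lemma 15 needs no bandwidth assumption. Suppose that $\Gamma$ is a $(c,s)$-host with $\delta(\Gamma)\ge\alpha pn$, where $c\ll\alpha,1/\Delta,1/s$. Then $\Gamma$ contains every $n$-vertex graph $H$ such that $(H,0)$ has type $s$ and at least $n/(2s)$ light vertices. In particular, exponent $2D+2$ forces all spanning $D$-degenerate graphs of maximum degree at most $\Delta$. For $D\ge2$, exponent $D/2+2$ forces all spanning bipartite graphs of maximum degree at most $\Delta$ with degrees at most $D$ on one side.

To see this, share an independent set of $\Omega(n)$ light vertices evenly among $\Delta+1$ colours, and extend greedily to a proper colouring of $H$. Partition $V(\Gamma)$ at random into sets of the corresponding sizes. Every vertex then has $\Omega(pn)$ neighbours in each set. By (1), any two disjoint sets of size $\Omega(pn)$ form an $(\varepsilon,1)$-regular pair in $\Gamma$. So Lemma 15 applies with $G=\Gamma$ and $R'$ complete.

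### 8.2 The number of vertices in no triangle

The following blow-up of the construction in [15] shows that $p^{-3}\nu^2/n$ is the correct order in Theorems 3 and 4.

**Proposition 22.** *Let $0<\gamma<1$, let $m$ be large, and let $m^{-1/3}\le p\le(\log m)^{-2}$. For an integer $t\ge1$, put $n=tm$ and $\nu=3t\sqrt{pm}$. There is an $n$-vertex $(p,\nu)$-bijumbled graph with a spanning subgraph $G$ such that $\delta(G)\ge(1-\gamma)pn$ and at least $\frac{\gamma}{144}p^{-3}\nu^2/n$ vertices of $G$ lie in no triangle.*

*Proof.* Fix a set $S$ of $\lceil\gamma p^{-2}/16\rceil$ vertices of $G(m,p)$. With high probability, all degrees are at least $(1-\gamma/2)pm$, all codegrees are at most $2p^2m$, and every vertex has at most $\gamma/(8p)$ neighbours in $S$. By [19], the adjacency matrix also differs from the constant matrix with entries $p$ by at most $3\sqrt{pm}$ in operator norm.

Delete every edge that lies inside the neighbourhood of a vertex of $S$. Each vertex loses at most $\gamma pm/4$ edges, and no vertex of $S$ remains in a triangle.

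Now replace each vertex by $t$ copies, both in the random graph and in this subgraph. The operator norm is multiplied by $t$, which gives (1). The number of copies of vertices of $S$ is at least $\gamma tp^{-2}/16=\frac{\gamma}{144}p^{-3}\nu^2/n$. ∎

These hosts satisfy $\nu\le cp^{s+1}n$ as soon as $m\ge9c^{-2}p^{-2s-1}$. A spanning subgraph of $G$ has at least as many vertices in no triangle as $G$ does. So for $k\ge3$, a union of disjoint triangles and a sufficiently small multiple of $p^{-3}\nu^2/n$ isolated vertices does not embed.

### 8.3 Optimality of the exponents

The projective norm graphs of Alon, Rónyai and Szabó [7] contain no $K_{D,(D-1)!+1}$. They are almost regular with $p=\Theta(n^{-1/D})$, and by [18] they are bijumbled with $\nu=O(\sqrt{pn})=O(p^{(D+1)/2}n)$. Hence, for $\Delta>(D-1)!$, the best exponent in Theorem 5 lies between $(D+1)/2$ and $D/2+2$.

For Theorem 3 with $k>\Delta$, lower bounds come from $K_{\Delta+1}$-free pseudorandom graphs. The constructions of Alon [5] and of Han, Ihringer and Van Maldeghem [13] show that the exponent is at least $\Delta$ when $\Delta\in\{2,3\}$, so in these cases ours is within $1$ of optimal. In general, the graphs of Bishnoi, Ihringer and Pepe [8] give the lower bound $(\Delta+1)/2$. They likewise give $(D+1)/2$ in Theorem 4, so a linear dependence on $D$ is necessary there.

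By criterion 2 in the proof of Proposition 17, Lemma 13 already applies to $D$-degenerate graphs at exponent $D+2$. The factor $2$ in Theorem 4 arises only because the blocks are embedded first. It would be interesting to remove it.
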